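\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\sg}{\mathsf g}
\newcommand{\sL}{\mathsf L}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{rremark}[fact]{Remark}
\newenvironment{remark}{\begin{rremark} \rm}{\end{rremark}}

\title[Residues and Chern characters of hyperk\"ahler manifolds]{Residues, Hilbert schemes and Chern characters of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
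Oberdieck, Song and Voisin asked whether all Chern character numbers of a hyperk\"ahler manifold of dimension $2n$ have the sign $(-1)^n$. We prove this in every dimension for Hilbert schemes of points on K3 surfaces and for generalized Kummer varieties, and hence for all known hyperk\"ahler manifolds.

The proof is a residue calculation, which produces a recursion for these numbers with positive coefficients. The recursion also shows that the cobordism classes of the two families are linked by a differential equation of Chazy type.
\end{abstract}

\maketitle

\section{Introduction}

The basic numerical invariants of a compact complex manifold are its Chern numbers. For a compact irreducible hyperk\"ahler manifold $X$ of dimension $2n$, the odd Chern classes vanish rationally. The Chern numbers then carry the same information as the {\em Chern character numbers}
\[
\int_X \ch_{2k_1}(TX)\cdots\ch_{2k_r}(TX),\qquad k_1+\dots+k_r=n .
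\]

Up to deformation, the known examples are two manifolds of O'Grady, in dimensions 6 and 10, and the two infinite families of Beauville \cite{Be}. These families are the Hilbert schemes $S^{[n]}$ of a K3 surface $S$ and the generalized Kummer varieties $K_n$, both of dimension $2n$. Their Chern numbers can be computed one dimension at a time by torus localization \cite{EGL,NW}. The localization formulas are sums over partitions in which poles cancel between the terms, and they do not display the sign of the result.

The computed values nevertheless follow a strict pattern of signs. Nieper-Wi{\ss}kirchen \cite{NW} asked whether all Chern numbers of a hyperk\"ahler manifold are positive. Oberdieck, Song and Voisin \cite[\S4]{OSV} asked whether all Chern character numbers have the sign $(-1)^n$. They found closed formulas which confirm this for $r=1$ in both families, and for $r=2$ in the Kummer family. To our knowledge, the question has remained open for both families beyond these cases and computations in bounded dimension.

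In this paper we answer the question of \cite{OSV} for both families. Our residue formula resembles one in the work of Rim\'anyi and Szenes \cite{RSz} on K-theoretic Thom polynomials. They write the push-forward along a Grassmann bundle as a residue, and use the Residue Theorem to trade the finite poles for expansions at $0$ and $\infty$. This leads to formulas in which the signs of the coefficients are visible. Our residues correspond to the two projections of the nested Hilbert scheme. As we work in cohomology, only the expansion at $\infty$ appears.

\subsection{Signs of Chern character numbers}
Write $\xi_j=(-1)^j\ch_{2j}(TX)$. For example, $\xi_1=c_2$. Our main result allows one arbitrary Chern class as an additional factor.

\begin{theorem}\label{thm:pos}
Let $X$ be deformation equivalent to $S^{[n]}$ or to $K_n$. Let $m\geq0$ and $k_1,\dots,k_r\geq1$ satisfy $m+k_1+\dots+k_r=n$. Then
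\[
\int_X c_{2m}(TX)\,\xi_{k_1}\cdots\xi_{k_r}>0 .
\]
\end{theorem}

O'Grady's two examples are a finite check, and we obtain the following.

\begin{corollary}\label{cor:known}
If $X$ is a hyperk\"ahler manifold of dimension $2n$ of any known deformation type, then all Chern character numbers of $X$ have the sign $(-1)^n$.
\end{corollary}

We prove nothing about hyperk\"ahler manifolds of other, hypothetical, deformation types. The question of \cite{NW} is answered only in part, see \S\ref{sec:remarks}.

\subsection{The recursion}\label{sec:introrec}
Let $R=\Q[s_1,s_2,\dots]$, where $s_j$ has weight $j$. The genus
\[
\varphi(X)=\int_X\exp\Big(\sum_{j\geq1}s_j\xi_j\Big)\in R
\]
is homogeneous of weight $n$ if $\dim X=2n$. Its coefficient at $\prod s_j^{r_j}$ is $\int_X\prod\xi_j^{r_j}/r_j!$. Here are the values in low dimensions:
\begin{align*}
\varphi(K_1)&=24s_1, & \varphi(S^{[1]})&=24s_1,\\
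\varphi(K_2)&=378s_1^2+45s_2, & \varphi(S^{[2]})&=414s_1^2+15s_2,\\
\varphi(K_3)&=\tfrac{15104}{3}s_1^3+\tfrac{4160}{3}s_1s_2+\tfrac{280}{9}s_3, &
\varphi(S^{[3]})&=\tfrac{18400}{3}s_1^3+\tfrac{1840}{3}s_1s_2+\tfrac{56}{9}s_3 .
\end{align*}
Let $K_0$ be a point. We denote the operator $D=q\,\partial/\partial q$ also by a dot, and we put
\[
F=\sum_{n\geq1}\frac{\varphi(K_{n-1})}{n^4}\,q^n,\qquad
E=\frac1{24}\log\sum_{n\geq0}\varphi(S^{[n]})\,q^n,\qquad C=D^3F .
\]
On series without constant term, $D^{-1}$ divides the coefficient of $q^n$ by $n$. Define
\begin{equation}\label{eqn:Phi}
\Phi_0=1,\qquad \Phi_{j+1}=D^{-3}\big(4C\dot\Phi_j+2\dot C\Phi_j\big).
\end{equation}

\begin{theorem}\label{thm:rec}
For every $j\geq1$ we have
\begin{align}
\frac{\partial F}{\partial s_j}&=\Phi_{j+1},\label{eqn:recF}\\
\frac{\partial E}{\partial s_j}&=2\dot E\,\Phi_j+\frac1{12}(D-1)\Phi_j+D^{-2}\big(\dot C\,\Phi_{j-1}\big).\label{eqn:recE}
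\end{align}
\end{theorem}

These formulas have three features.
\begin{itemize}
\item (completeness) Starting from $F=q$ and $E=0$ at $s=0$, they determine every Chern number of every member of the two families.
\item (positivity) They involve no cancellation, because $D-1$ multiplies $q^n$ by $n-1\geq0$.
\item (rigidity) They force the Kummer family to be determined by the K3 family through a single equation, which we state next.
\end{itemize}

\begin{theorem}\label{thm:chazy}
Consider the following series with coefficients in the rational complex cobordism ring:
\[
\mathbf C=\sum_{n\geq1}\frac{[K_{n-1}]}{n}\,q^n,\qquad
\mathbf G=\frac1{24}\Big(D\log\sum_{n\geq0}[S^{[n]}]\,q^n-1\Big).
\]
Then $\ddot{\mathbf C}+24\,\mathbf G\dot{\mathbf C}-48\,\dot{\mathbf G}\mathbf C=0$.
\end{theorem}

For example,
\[
[K_2]=3[S^{[2]}]-\tfrac32[S]^2,\qquad
[K_3]=5[S^{[3]}]-\tfrac{14}3[S][S^{[2]}]+\tfrac32[S]^3 .
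\]
It is shown in \cite{OSV} that the two families are systems of polynomial generators of the same ring. Theorem \ref{thm:chazy} gives the change of generators. The Euler characteristic sends $\mathbf G$ to the Eisenstein series $G_2$ and $\mathbf C$ to $D^2G_2$, and it turns our equation into the derivative of Chazy's equation for $G_2$.

Several ingredients of the proof are due to others. The reduction to the affine plane is that of \cite{EGL,NW}. The identity produced by our residue formula (Proposition \ref{prop:loop}) is a case of Nekrasov's equations \cite{Ne}; see also \cite{BGG}. Solving such an identity order by order, through the poles at the branch points, is a technique from matrix models \cite{ACKM,BEO}. What we add is the solution for an arbitrary genus, in a form from which the branch points have disappeared.

\section{The partition function}\label{sec:Z}

Let a torus act on $\C^2$ with tangent weights $t_1,t_2$, and put
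\[
\epsilon=t_1+t_2,\quad \hbar=-t_1t_2,\quad \Lambda=(1-e^{t_1})(1-e^{t_2}),\quad
g(x)=\sum_{j\geq1}\frac{2s_j}{(2j)!}\,x^{2j}.
\]
For a virtual character $A=\sum\pm e^w$ we write
\[
\bar A=\sum\pm e^{-w},\qquad \eu(A)=\prod w^{\pm1},\qquad Q(A)=\exp\Big(\frac12\sum\pm g(w)\Big).
\]
Thus $Q$ is the multiplicative class $\exp\sum s_j\ch_{2j}$, and $\varphi(X)=(-1)^n\int_XQ(TX)$ in dimension $2n$.

\subsection{Fixed points}
We regard a partition $\lambda$ as a set of boxes $(i,j)\in\Z_{\geq0}^2$, and we identify a box with its {\em content} $c=it_1+jt_2$. Let $V_\lambda=\sum_{c\in\lambda}e^c$. The tangent space to the Hilbert scheme of $\C^2$ at the corresponding monomial ideal has the character (see \cite[Chapter 5]{Na})
\begin{equation}\label{eqn:T}
T_\lambda=\bar V_\lambda+e^\epsilon V_\lambda-\Lambda V_\lambda\bar V_\lambda .
\end{equation}
For $t_1=-t_2=t$ its weights are $\pm ht$, where $h$ runs over the hook lengths of $\lambda$. In particular they remain nonzero.

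Let $a$ run over the boxes that can be added to $\lambda$, and $r$ over those that can be removed. There is one more of the former than of the latter, and
\[
\chi_\lambda:=1-\Lambda V_\lambda=\sum_ae^a-\sum_re^{r+\epsilon}.
\]
We define
\[
Y_\lambda(x)=\frac{\prod_a(x-a)}{\prod_r(x-r-\epsilon)},\qquad
m_k(\lambda)=\sum_aa^k-\sum_r(r+\epsilon)^k .
\]
Then $m_0=1$, $m_1=0$, $m_2=2\hbar|\lambda|$, and
\begin{equation}\label{eqn:logY}
\log Y_\lambda(x)=\log x-\sum_{k\geq2}\frac{m_k(\lambda)}{k}\,x^{-k}.
\end{equation}
Adding a box $c$ increases $m_k$ by $\hbar\,d_k(c)$, where $d_k$ is the polynomial
\[
d_k(x)=\hbar^{-1}\big((x+t_1)^k+(x+t_2)^k-x^k-(x+\epsilon)^k\big).
\]
At $t_1=t_2=0$ it equals $k(k-1)x^{k-2}$.

\subsection{Averages}
With auxiliary variables $v_2,v_3,\dots$, put
\[
z_\lambda=(-q)^{|\lambda|}\frac{Q(T_\lambda)}{\eu(T_\lambda)}\exp\Big(\hbar^{-1}\sum_{k\geq2}v_km_k(\lambda)\Big),\qquad
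Z=\sum_\lambda z_\lambda,\qquad \F=\hbar\log Z .
\]
For a function $A$ on partitions, let $\langle A\rangle=Z^{-1}\sum z_\lambda A_\lambda$. Writing $\partial_k=\partial/\partial v_k$, we have $\partial_2\F=2\dot\F$ and
\begin{gather}
\langle m_k\rangle=\partial_k\F,\qquad
\langle m_km_l\rangle=\partial_k\F\,\partial_l\F+\hbar\,\partial_k\partial_l\F,\label{eqn:moments}\\
\Big\langle\exp\sum_{k\geq2}a_km_k\Big\rangle=\exp\frac{\F(v+\hbar a)-\F(v)}{\hbar}.\label{eqn:expav}
\end{gather}
Transposition of partitions shows that $\F$ is symmetric in $t_1,t_2$. Moreover, $\F$ is homogeneous of degree 2 for the grading
\begin{equation}\label{eqn:grading}
\deg t_i=1,\qquad\deg q=2,\qquad\deg s_j=-2j,\qquad\deg v_k=2-k .
\end{equation}

\section{Residues on the nested Hilbert scheme}\label{sec:res}

\subsection{The two push-forwards}
Consider the pairs of ideals $I'\subset I$ of finite colength such that $I/I'$ has length one and is supported at the origin. Their moduli space maps to two consecutive Hilbert schemes. For each of the two maps it is cut out of a projective bundle by a section of a vector bundle. As in \cite[Lemma 6.2]{RSz}, each push-forward is therefore a residue; the two kernels are $1/Y_\lambda(x)$ and $Y_\lambda(x+\epsilon)$. We need only the resulting equality of fixed point contributions, which we check directly.

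Define a power series $\QQ_\lambda(x)$ in $x,t_1,t_2$ by
\[
\log\QQ_\lambda(x)=\frac{g(t_1)+g(t_2)-g(\epsilon)}2+\sum_{k\geq0}\frac{(-1)^km_k(\lambda)}{k!}\cdot\frac{g^{(k)}(x)+g^{(k)}(x+\epsilon)}2 .
\]

\begin{lemma}\label{lem:box}
Let $\nu$ be obtained from $\lambda$ by adding the box $c$. Then $Q(T_\nu)=Q(T_\lambda)\QQ_\lambda(c)$, and
\[
\frac1{\eu(T_\nu)}\Res_{x=c}Y_\nu(x+\epsilon)\,dx=\frac1{\eu(T_\lambda)}\Res_{x=c}\frac{dx}{Y_\lambda(x)} .
\]
\end{lemma}

\begin{proof}
From \eqref{eqn:T} and $e^\epsilon\bar\Lambda=\Lambda$ we get
\[
T_\nu-T_\lambda=e^{-c}\chi_\lambda+e^{c+\epsilon}\bar\chi_\lambda-\Lambda
=\big(e^{-c}\chi_\lambda-1\big)+\big(e^{c+\epsilon}\bar\chi_\nu+1\big).
\]
Applying $Q$ to the middle expression gives $\QQ_\lambda(c)$, because $g$ is even. The two brackets on the right contain no zero weight, and their Euler classes are $Y_\lambda'(c)$ and $\Res_{x=c}Y_\nu(x+\epsilon)\,dx$.
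\end{proof}

From now on we expand all functions of $x$ in powers of $t_1,t_2$, so that $1/(x-c)=\sum_{k\geq0}c^kx^{-k-1}$. This is the expansion at $x=\infty$ relative to the poles. A series is called {\em regular} if it contains no negative power of $x$, and $\Res$ without a subscript denotes the coefficient of $x^{-1}$.

\begin{proposition}\label{prop:loop}
Let $U(x)=\sum_{k\geq2}v_kd_k(x)$. The following series is regular:
\begin{equation}\label{eqn:loop}
\big\langle Y(x+\epsilon)\big\rangle+q\,e^{U(x)}\Big\langle\frac{\QQ(x)}{Y(x)}\Big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
The part of a term containing the negative powers of $x$ is the sum of its principal parts at its poles, all of which are simple. After multiplication by $Z$, the poles of both summands are indexed by the pairs $\lambda\subset\nu$ that differ by one box $c$. By Lemma \ref{lem:box}, the two residues belonging to such a pair satisfy
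\[
z_\nu\Res_{x=c}Y_\nu(x+\epsilon)\,dx=-q\,e^{U(c)}\QQ_\lambda(c)\,z_\lambda\Res_{x=c}\frac{dx}{Y_\lambda(x)},
\]
so they cancel.
\end{proof}

\subsection{From the plane to the two families}
Statements like the next one are well known (cf. \cite[\S2]{GM}). The residue formula gives a short proof.

\begin{lemma}\label{lem:reg}
The coefficients of $\F$, as a series in $q$, are power series in $t_1,t_2$.
\end{lemma}

\begin{proof}
Since $\Res Y_\lambda(x+\epsilon)=-\hbar|\lambda|$, Proposition \ref{prop:loop} gives
\[
\dot\F=q\,\Res\,e^{U}\langle\QQ/Y\rangle .
\]
We can write $\QQ_\lambda/Y_\lambda=x^{-1}e^{a_0}\exp\sum_{k\geq2}a_km_k(\lambda)$, where the $a_k$ are power series in $t_1,t_2$ with coefficients in $R((x))$ and do not depend on $\lambda$. Suppose that the claim holds modulo $q^n$. By \eqref{eqn:expav} and Taylor's formula, $\langle\QQ/Y\rangle$ is then a power series in $t_1,t_2$ modulo $q^n$. Hence the claim holds modulo $q^{n+1}$. It holds modulo $q$, because $\F$ has no constant term.
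\end{proof}

By symmetry, the restriction of $\F$ to $t_1=-t_2=t$ is a power series in $\hbar=t^2$. We write it as $\F_0+\hbar\F_1+O(\hbar^2)$.

\begin{proposition}\label{prop:ident}
At $v=0$ we have $\F_0=F$ and $\F_1=E$.
\end{proposition}

\begin{proof}
Set $v=0$. By symmetry and \eqref{eqn:grading}, we have $\F=\F_0+\hbar\F_1+\epsilon^2\F'$ up to terms of order four in $t_1,t_2$. For a line bundle $L$ on a smooth projective surface $\Sigma$, let $L_{(n)}=c_1(L^{[n]})-c_1(\mathcal O^{[n]})$. We claim that
\begin{equation}\label{eqn:surface}
\sum_{n\geq0}(-q)^n\int_{\Sigma^{[n]}}Q(T)\,e^{L_{(n)}}
=\exp\Big(-\frac{L^2}2\,\ddot\F_0+c_2(\Sigma)\F_1-c_1(\Sigma)^2\F'\Big).
\end{equation}
Suppose first that $\Sigma$ is toric. By localization, the equivariant version of the left side is the product, over the fixed points $p\in\Sigma$, of the series $Z$ evaluated at $qe^{L_p}$ and at the tangent weights at $p$. Its logarithm is the localization formula for $-\int_\Sigma\F(qe^L)$, where $t_1,t_2$ are the Chern roots of $\Sigma$. The nonequivariant limit is \eqref{eqn:surface}. In general, by \cite[Theorem 4.2]{EGL}, the logarithm of the left side is a universal linear function of $L^2$, $Lc_1(\Sigma)$, $c_1(\Sigma)^2$ and $c_2(\Sigma)$. Toric examples span the space of these four numbers, so the claim follows.

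Taking $\Sigma=S$ and $L=\mathcal O$ gives $\F_1=E$.

Now let $\Sigma$ be an abelian surface and $L$ ample. Translation defines an \'etale cover $\Sigma\times K_{n-1}\to\Sigma^{[n]}$ of degree $n^4$ \cite{Be}. Since $H^1(K_{n-1},\Q)=0$, the class $L_{(n)}$ pulls back to the sum of $nL$ and a class on $K_{n-1}$. Therefore
\[
(-1)^n\int_{\Sigma^{[n]}}Q(T)\,\frac{L_{(n)}^2}2=-\frac{L^2}2\cdot\frac{\varphi(K_{n-1})}{n^2}.
\]
Replace $L$ by $L^{\otimes k}$ in \eqref{eqn:surface} and compare the coefficients of $k^2$. This gives $\ddot\F_0=\ddot F$, and so $\F_0=F$.
\end{proof}

\section{Solving the residue identity}\label{sec:solve}

For the rest of the paper, $t_1=-t_2=t$. The only denominators in \eqref{eqn:loop} come from the $\eu(T_\lambda)$, so Proposition \ref{prop:loop} remains valid. Let
\[
\A=R((x))[[q]],\qquad \A_0=R[[x,q]] .
\]
Thus $\A_0$ is the subring of regular elements of $\A$.

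\subsection{Three equations}
Define the following series, where the derivatives are evaluated at $v=0$:
\begin{gather*}
\ell(x)=\log x-\sum_{k\geq2}\frac{\partial_k\F_0}{k}x^{-k},\qquad
\ell^{(1)}(x)=-\sum_{k\geq2}\frac{\partial_k\F_1}{k}x^{-k},\\
b(x,x')=\sum_{k,l\geq2}\frac{\partial_k\partial_l\F_0}{kl}\,x^{-k}x'^{\,-l}.
\end{gather*}
By \eqref{eqn:grading}, each power of $q$ occurs in only finitely many terms of these sums, and only terms with even $k$ (for $b$, even $k+l$) occur. From $\partial_2\F=2\dot\F$ and Proposition \ref{prop:ident} we obtain
\begin{equation}\label{eqn:leading}
\begin{gathered}
\ell=\log x-\dot Fx^{-2}+O(x^{-4}),\qquad \ell^{(1)}=-\dot Ex^{-2}+O(x^{-4}),\\
b=-\dot\ell(x')\,x^{-2}+O(x^{-3}).
\end{gathered}
\end{equation}

For a series $f$ whose derivative lies in $R[x^{-1}][[q]]$, put
\[
(\sg f)(x)=\text{coefficient of $z^{-1}$ in }g(x-z)f'(z),\qquad \sL f=2f-\sg f .
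\]
The series $\sg f$ is regular. The operator $\sg$ preserves parity and commutes with $D$ and $\partial_x$. The same operators acting on the variable $x'$ are denoted by $\sg'$ and $\sL'$. By \eqref{eqn:logY}, we have
\[
\log\QQ_\lambda=\sg\log Y_\lambda+g(t),\qquad g(t)=s_1\hbar+O(\hbar^2).
\]

Now expand \eqref{eqn:loop} using \eqref{eqn:expav}. At $v=0$ its two summands are $y(1+\hbar\eta)$ and $\bar y(1+\hbar\bar\eta)$ modulo $\hbar^2$, where $y=e^\ell$, $\bar y=q\,e^{\sg\ell}/y$, and
\begin{align*}
\eta&=\ell^{(1)}+\tfrac12b(x,x),\\
\bar\eta&=(\sg-1)\ell^{(1)}+s_1+\tfrac12\big((\sg-1)(\sg'-1)b\big)(x,x).
\end{align*}
Hence the following three series are regular in $x$:
\begin{gather}
P:=y+\bar y,\label{eqn:E0}\\
y\,b+\bar y\,\big((\sg-1)b-(x'-x)^{-2}\big),\label{eqn:E1}\\
y\,\eta+\bar y\,\bar\eta .\label{eqn:E2}
\end{gather}
To get \eqref{eqn:E1}, apply $-\sum_kk^{-1}x'^{\,-k}\partial_k$ to the $\hbar^0$ term of \eqref{eqn:loop} and then set $v=0$. Here $(x'-x)^{-2}$ is expanded in powers of $x/x'$, and statements about such series are meant for each coefficient of $x'^{\,-k}$.

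\subsection{The branch points}
The series $(y-\bar y)^2=P^2-4qe^{\sg\ell}$ is regular and even, and it is congruent to $x^2$ modulo $q$. Its value at $x=0$ is $-4q+O(q^2)$. Weierstrass preparation gives
\[
y-\bar y=\rho M,\qquad \rho=x\sqrt{1-\Delta/x^2},
\]
where $\Delta=4q+O(q^2)\in R[[q]]$, and $M\in\A_0$ is even and congruent to $1$ modulo $q$. For any $f$ and $\bar f$ we have
\begin{equation}\label{eqn:split}
2(yf+\bar y\bar f)=P(f+\bar f)+\rho M(f-\bar f).
\end{equation}

We keep track of the poles at the branch points $x^2=\Delta$ as follows. Let $\A_k=\rho^{-k}\A_0$, so that $\A_{k-2}\subset\A_k$. The {\em symbol} of $r\rho^{-k}\in\A_k$ is the class of $r$ in the ring $\A_0/(x^2-\Delta)$. It vanishes exactly when $r\rho^{-k}\in\A_{k-2}$. This quotient ring is free over $R[[q]]$ with basis $1,x$. It is also isomorphic to $R[[x]]$, so it is a domain. The derivations $\partial_x$ and $D$ map $\A_k$ to $\A_{k+2}$, and they multiply the symbol by
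\begin{equation}\label{eqn:symbolrule}
-kx\qquad\text{and}\qquad \tfrac k2\dot\Delta,
\end{equation}
respectively.

\begin{lemma}\label{lem:unique}
Let $k\geq1$ and $f\in x^{-k-1}R[x^{-1}][[q]]$. If $\sL f\in\A_k$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $f_n$ is the first nonzero coefficient of $f$ as a series in $q$. Since $\rho\equiv x$ modulo $q$, the series $x^k(2f_n-\sg f_n)$ is regular. Then $x^kf_n$ is regular, which is impossible.
\end{proof}

The two logarithmic derivatives of $y/\bar y$ are
\[
\alpha=\partial_x\log(y/\bar y)=\sL\ell_x,\qquad \beta=D\log(y/\bar y)=\sL\dot\ell-1 .
\]
The series $P/x$ is an even unit of $\A_0$. Let $\theta$ be the class of $xM/P$ modulo $x^2-\Delta$.

\begin{lemma}\label{lem:symbols}
The series $\alpha$ and $\beta$ lie in $\A_1$, and their symbols are $2\theta$ and $-\theta\dot\Delta/x$. Moreover, $\theta^2\dot\Delta=x^2$ in $\A_0/(x^2-\Delta)$.
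\end{lemma}

\begin{proof}
Let $\partial$ be $\partial_x$ or $D$. Then
\[
4y\bar y\cdot\rho\,\partial\log(y/\bar y)=2\rho\,\big(P\,\partial(\rho M)-\rho M\,\partial P\big).
\]
The right side is regular and congruent to $PM\,\partial(\rho^2)$ modulo $\rho^2$. The factor $4y\bar y$ is $q$ times a unit of $\A_0$, and it is congruent to $P^2$. Thus $\rho\,\partial\log(y/\bar y)$ is regular, and its class is $\theta\,\partial(\rho^2)/x$. This proves the first statement.

For the second, we compute $\Res\alpha\beta$ in two ways. At infinity, we use $\Res\ell_x=1$ and $\Res\ell_x\dot\ell=0$ to get
\[
\Res\alpha\beta=-2-2\Res\big(\ell_x\cdot\sg\dot\ell+\dot\ell\cdot\sg\ell_x\big).
\]
Integration by parts gives $\Res\dot\ell\cdot\sg\ell_x=-\Res\dot\ell_x\cdot\sg\ell$. This equals $-\Res\ell_x\cdot\sg\dot\ell$, since $g(x-z)$ is symmetric in $x$ and $z$. So $\Res\alpha\beta=-2$.

At the branch points, an element of $\A_2$ with symbol $r_0+r_1x$, where $r_i\in R[[q]]$, has residue $r_1$. The symbol of $\alpha\beta$ is $-2\theta^2\dot\Delta/x$, which is odd. It is therefore equal to $-2x$.
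\end{proof}

By \eqref{eqn:symbolrule}, the series $\alpha_x$, $\dot\alpha$ and $\dot\beta$ lie in $\A_3$, with the symbols
\begin{equation}\label{eqn:second}
-2\theta x,\qquad \theta\dot\Delta,\qquad -\frac{\theta\dot\Delta^2}{2x}.
\end{equation}

\subsection{The solution}
The branch points do not appear in the following formulas.

\begin{theorem}\label{thm:solution}
We have
\begin{gather}
\ddot\ell=C\,\ell_{xx},\label{eqn:wave}\\
(\partial_x+\partial_{x'})\,b(x,x')=\ell_{xx}(x)\,\dot\ell_x(x')+\dot\ell_x(x)\,\ell_{xx}(x'),\label{eqn:two}\\
\ell^{(1)}=\dot E\,\ell_{xx}+\tfrac1{12}\dot\ell_{xx}.\label{eqn:one}
\end{gather}
\end{theorem}

\begin{proof}
{\em Equation \eqref{eqn:wave}.} Let $\gamma=\dot\Delta^2/4\Delta\in R[[q]]$. By \eqref{eqn:second},
\[
\sL(\ddot\ell-\gamma\ell_{xx})=\dot\beta-\gamma\alpha_x\in\A_1 .
\]
Lemma \ref{lem:unique} gives $\ddot\ell=\gamma\ell_{xx}$. The coefficient of $x^{-2}$ shows that $\gamma=D^3F=C$.

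\smallskip
{\em Equation \eqref{eqn:two}.} Apply \eqref{eqn:split} to \eqref{eqn:E1}. As $\sg b-(x'-x)^{-2}$ is regular in $x$, we obtain
\begin{equation}\label{eqn:Lb}
\sL b+(x'-x)^{-2}\in\A_1 .
\end{equation}
Let $f(x,x')$ be the difference of the two sides of \eqref{eqn:two}. The operator $\partial_x+\partial_{x'}$ annihilates $(x'-x)^{-2}$, and $\sL\ell_{xx}=\alpha_x$ and $\sL\dot\ell_x=\dot\alpha$ lie in $\A_3$. Hence $\sL f\in\A_3$.

The series $f$ is symmetric in $x,x'$, and $f=O(x^{-3})$ by \eqref{eqn:leading}. All its terms have odd total degree, so it has no term $x^{-3}x'^{\,-3}$. The coefficient of $x'^{\,-3}$ in $f$ is thus $O(x^{-4})$, and it vanishes by Lemma \ref{lem:unique}. By symmetry, $f=O(x^{-4})$. Applying the lemma to every coefficient gives $f=0$.

\smallskip
{\em Equation \eqref{eqn:one}.} Put $\tilde b(x)=(\sL\sL'b)(x,x)$. From the definitions and the symmetry of $b$,
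\[
\eta+\bar\eta\in\tfrac14\tilde b+\A_0,\qquad
\eta-\bar\eta=\sL\ell^{(1)}-s_1+\tfrac12(\sL\sg'b)(x,x).
\]
We apply $\sg'$ to \eqref{eqn:Lb} and set $x'=x$. This is legitimate: at each order in $q$, the coefficient of $x'^{\,-k}$ in \eqref{eqn:Lb} tends to zero $x$-adically as $k\to\infty$. Since $\sg'(x'-x)^{-2}=-g''(x'-x)$ and $g''(0)=2s_1$, we find that
\[
(\sL\sg'b)(x,x)-2s_1\in\A_1 .
\]
So $\eta-\bar\eta\in\sL\ell^{(1)}+\A_1$. Now \eqref{eqn:E2} and \eqref{eqn:split} give
\begin{equation}\label{eqn:Ll1}
\sL\ell^{(1)}+\frac{P}{4\rho M}\,\tilde b\in\A_1 .
\end{equation}

By \eqref{eqn:two}, we have $\partial_x\tilde b=2\alpha_x\dot\alpha$. This is an odd element of $\A_6$, and its symbol is $-4\theta^2\dot\Delta\,x=-4\Delta x$ by \eqref{eqn:second} and Lemma \ref{lem:symbols}. Hence there are $r_1,r_2\in R[[q]]$ such that
\[
\partial_x\tilde b\in-4\Delta x\rho^{-6}+r_1x\rho^{-4}+r_2x\rho^{-2}+\A_0 .
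\]
The residue of a derivative vanishes, so $r_2=0$. Integrating, we see that $\tilde b\in\A_4$, with symbol $\Delta=x^2$.

It follows from \eqref{eqn:Ll1} that $\sL\ell^{(1)}\in\A_5$, with symbol $-x^3/4\theta$. The series $\sL\dot\ell_{xx}=\dot\alpha_x\in\A_5$ has the symbol $-3\theta\dot\Delta\,x=-3x^3/\theta$. Therefore
\[
\sL\big(\ell^{(1)}-\tfrac1{12}\dot\ell_{xx}-\dot E\,\ell_{xx}\big)\in\A_3 .
\]
The series in brackets is $O(x^{-4})$ by \eqref{eqn:leading}, so it vanishes by Lemma \ref{lem:unique}.
\end{proof}

\begin{remark}
At $s=0$, the series $Z$ is essentially the stationary Gromov--Witten partition function of $\mathbb P^1$ \cite{OP}. Equations \eqref{eqn:wave}--\eqref{eqn:one} have the shape of the topological recursion relations in genus 0 and 1 \cite{W}. We make no use of this connection.
\end{remark}

\section{The recursion}\label{sec:rec}

In this section $v=0$. Let $\kappa$ be a new variable, and put
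\[
\psi_\lambda(\kappa)=\sum_{k\geq0}m_k(\lambda)\frac{\kappa^k}{k!}=\Res\,e^{\kappa x}\,\partial_x\log Y_\lambda(x).
\]
Define
\[
\psi=\Res\,e^{\kappa x}\ell_x,\qquad \psi^{(1)}=\Res\,e^{\kappa x}\ell^{(1)}_x,
\]
and let $B(\kappa,\kappa')$ be the coefficient of $x^{-1}x'^{\,-1}$ in $e^{\kappa x+\kappa'x'}\partial_x\partial_{x'}b$. The series $\psi$ and $\psi^{(1)}$ are even in $\kappa$. By \eqref{eqn:moments},
\begin{equation}\label{eqn:psipsi}
\big\langle\psi_\lambda(\kappa)\psi_\lambda(-\kappa)\big\rangle=\psi^2+\hbar\big(2\psi\psi^{(1)}+B(\kappa,-\kappa)\big)+O(\hbar^2).
\end{equation}

\begin{lemma}\label{lem:laplace}
Let $\Phi=\psi^2$ and $B=B(\kappa,-\kappa)$. Then
\begin{gather}
D^3\Phi=\kappa^2\big(4C\dot\Phi+2\dot C\Phi\big),\qquad
2\psi\psi^{(1)}=\kappa^2\big(2\dot E\Phi+\tfrac1{12}\dot\Phi\big),\label{eqn:lenard}\\
\dot B=2\kappa^4C\Phi-\tfrac12\kappa^2\ddot\Phi,\qquad \ddot B=\kappa^4\dot C\Phi .\label{eqn:B}
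\end{gather}
In particular, $\Phi=\sum_j\Phi_j\kappa^{2j}$, where the $\Phi_j$ are defined by \eqref{eqn:Phi}.
\end{lemma}

\begin{proof}
Under $\Res\,e^{\kappa x}$, the operator $\partial_x$ becomes multiplication by $-\kappa$. Thus \eqref{eqn:wave} and \eqref{eqn:one} become
\[
\ddot\psi=\kappa^2C\psi,\qquad \psi^{(1)}=\kappa^2\big(\dot E\psi+\tfrac1{12}\dot\psi\big).
\]
The first of these gives $\ddot\Phi=2\dot\psi^2+2\kappa^2C\Phi$, and \eqref{eqn:lenard} follows. Writing $\tilde\psi=\psi(\kappa')$, equation \eqref{eqn:two} becomes
\[
(\kappa+\kappa')B(\kappa,\kappa')=\kappa\kappa'\big(\kappa'\tilde\psi\,D\psi+\kappa\psi\,D\tilde\psi\big).
\]
Apply $D$ and cancel the factor $\kappa+\kappa'$. The result is
\[
DB(\kappa,\kappa')=\kappa\kappa'\big(D\psi\,D\tilde\psi+\kappa\kappa'C\psi\tilde\psi\big).
\]
At $\kappa'=-\kappa$ this is the first formula of \eqref{eqn:B}. The second follows from it and \eqref{eqn:lenard}. The last statement holds because $\Phi=1$ at $\kappa=0$ and at $q=0$.
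\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Consider the derivation
\[
\delta=2D+\sum_{j\geq1}\kappa^{2j}\frac{\partial}{\partial s_j}.
\]
Let $T_\lambda(\kappa)=\sum e^{\kappa w}$, summed over the weights $w$ of $T_\lambda$. These come in opposite pairs, so $\delta\log Z=\langle T_\lambda(\kappa)\rangle$.

As $\epsilon=0$, formula \eqref{eqn:T} is equivalent to $\chi_\lambda\bar\chi_\lambda=1-\Lambda T_\lambda$. Rescaling the weights by $\kappa$ gives
\[
\psi_\lambda(\kappa)\psi_\lambda(-\kappa)=1+\big(e^{\kappa t}-2+e^{-\kappa t}\big)T_\lambda(\kappa).
\]
We average this identity and use \eqref{eqn:psipsi} and Proposition \ref{prop:ident}. Modulo $\hbar^2$, we get
\[
\Big(\kappa^2+\frac{\kappa^4\hbar}{12}\Big)\big(\delta F+\hbar\,\delta E\big)=\Phi-1+\hbar\big(2\psi\psi^{(1)}+B\big).
\]
By Lemma \ref{lem:laplace}, this says that
\begin{equation}\label{eqn:delta}
\kappa^2\,\delta F=\Phi-1,\qquad
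\delta E=2\dot E\Phi+\tfrac1{12}(D-1)(\Phi-1)+\kappa^{-2}B .
\end{equation}
Since $B$ vanishes at $q=0$, we have $B=\kappa^4D^{-2}(\dot C\Phi)$. Comparing coefficients of powers of $\kappa$ gives \eqref{eqn:recF} and \eqref{eqn:recE}.
\end{proof}

\begin{remark}
By \eqref{eqn:Phi}, the first nonzero term of $\Phi_j$ is $\frac{(2j)!}{j!^4}q^j$. Theorem \ref{thm:rec} then gives
\[
\int_{K_n}\xi_n=\frac{(2n+2)!}{n!^4},\qquad \int_{S^{[n]}}\xi_n=\frac{(2n+2)!}{(2n-1)\,n!^4},
\]
in agreement with \cite{OSV}.
\end{remark}

\section{Positivity}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Chern numbers are invariant under deformation, so we may take $X=S^{[n]}$ or $X=K_n$. Let $u$ be a variable of weight one, and make the substitution
\[
s_j\mapsto s_j+(-1)^{j-1}(2j-1)!\,u^j .
\]
Since the odd Chern characters of $X$ vanish, this turns $\varphi(X)$ into
\[
\int_X\Big(\sum_{m\geq0}u^mc_{2m}\Big)\exp\Big(\sum_{j\geq1}s_j\xi_j\Big).
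\]
Equations \eqref{eqn:Phi}--\eqref{eqn:recE} remain valid after the substitution. Call a homogeneous polynomial in $u,s_1,s_2,\dots$ {\em positive} if every monomial of its weight has a positive coefficient. We must show that $\varphi(K_n)$ and $\varphi(S^{[n]})$ are positive.

Write $F=\sum F_nq^n$ and $E=\sum E_nq^n$. Then $F_1=1$, and $F_n$ and $E_n$ have weights $n-1$ and $n$. Let $\sigma(n)$ be the sum of the divisors of $n$. The Euler characteristic of $K_{n-1}$ is $n^3\sigma(n)$ \cite{GS}. The Euler characteristics of the $S^{[n]}$ have the generating series $\prod_{k\geq1}(1-q^k)^{-24}$ \cite{Go}. Hence the pure power of $u$ has the positive coefficient $\sigma(n)/n$ in both $F_n$ and $E_n$.

We first treat $F_n$, by induction on $n$. Let $\Phi_{j,n}$ be the coefficient of $q^n$ in $\Phi_j$. By \eqref{eqn:Phi}, we have $\Phi_{1,n}=2nF_n$, and for $j\geq1$,
\[
\Phi_{j+1,n}=\frac1{n^3}\sum_{\substack{k+l=n\\k,l\geq1}}(2k+4l)\,k^3F_k\,\Phi_{j,l}.
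\]
So for $1\leq j<n$, the coefficient $\Phi_{j+1,n}$ is a polynomial in $F_1,\dots,F_{n-j}$ with nonnegative coefficients. It contains a positive multiple of $F_{n-j}$, which comes from taking $k=1$ at every step. By the induction hypothesis, $\Phi_{j+1,n}$ is positive. It equals $\partial F_n/\partial s_j$ by \eqref{eqn:recF}. Thus every monomial of weight $n-1$ divisible by some $s_j$ has a positive coefficient in $F_n$. We conclude that $F_n$ is positive, and hence so is $\varphi(K_{n-1})$.

Next we treat $E_n$, again by induction. Let $1\leq j\leq n$, and consider the coefficient of $q^n$ on the right side of \eqref{eqn:recE}. The first term involves only $E_1,\dots,E_{n-1}$, since $\Phi_j$ has no constant term. All three terms therefore have nonnegative coefficients. The third contains a positive multiple of $F_{n-j+1}$, because $\Phi_{j-1,j-1}$ is a positive number. So $\partial E_n/\partial s_j$ is positive, and hence $E_n$ is positive.

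Finally, $\varphi(S^{[n]})$ is the coefficient of $q^n$ in $\exp(24E)$. It is the sum of $24E_n$ and a polynomial with nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:known}]
For the two infinite families, take $m=0$ in Theorem \ref{thm:pos}. For O'Grady's examples, put $p_j=\frac12(2j)!\,\xi_j$. Newton's identities express the $p_j$ as power sums whose elementary symmetric functions are the $c_{2j}$. In dimension 6, the Chern numbers computed in \cite{MRS} give
\[
p_1^3=30720,\qquad p_1p_2=15360,\qquad p_3=13440 .
\]
In dimension 10, those computed in \cite{CJ} give
\begin{gather*}
p_1^5=127370880,\qquad p_1^3p_2=21228480,\qquad p_1p_2^2=3538080,\\
p_1^2p_3=5307120,\qquad p_2p_3=884520,\qquad p_1p_4=1678320,\qquad p_5=623700 .
\end{gather*}
All of these numbers are positive.
\end{proof}

\section{The differential equation}\label{sec:chazy}

\begin{proof}[Proof of Theorem \ref{thm:chazy}]
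The genus $\varphi$ is a ring homomorphism. It is injective on the subring of cobordism classes for which all Chern numbers involving an odd Chern class vanish. It sends $\mathbf C$ to $C$, and $\mathbf G$ to $G=\dot E-\frac1{24}$. It therefore suffices to prove the vanishing of
\[
W=\ddot C+24J,\qquad\text{where } J=G\dot C-2\dot GC .
\]

From \eqref{eqn:delta} and Lemma \ref{lem:laplace} we obtain
\[
\delta C=2\Phi\dot C+4\dot\Phi C,\qquad
\delta G=2\Phi\dot G+2\dot\Phi G+N,
\]
where $N=2\kappa^2C\Phi-\frac5{12}\ddot\Phi$. The Leibniz rule gives
\begin{align*}
\delta\ddot C&=2\Phi\,D^3C+8\dot\Phi\ddot C+10\ddot\Phi\dot C+4C\,D^3\Phi,\\
\delta J&=2\Phi\dot J+8\dot\Phi J+N\dot C-2\dot NC .
\end{align*}
Adding these, we find
\[
\delta W-2\Phi\dot W-8\dot\Phi W=24C\big(D^3\Phi-\kappa^2(4C\dot\Phi+2\dot C\Phi)\big),
\]
which is zero by \eqref{eqn:lenard}. Thus $\partial W/\partial s_j=2\Phi_j\dot W+8\dot\Phi_jW$ for all $j\geq1$.

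Each such $\Phi_j$ is divisible by $q$. If $W$ were nonzero, its first nonzero coefficient would therefore be independent of $s$. But at $s=0$ we have $C=q$ and $G=-\frac1{24}$, so $W=0$ there. Hence $W=0$.
\end{proof}

\section{Remarks on other Chern numbers}\label{sec:remarks}

The proof of Theorem \ref{thm:pos} used only one property of the total Chern class: it gives positive coefficients to $F$ and $E$. The Todd class has the same property, with $F_n=1/n^3$ and $E_n=1/(12n)$, since $\chi(\mathcal O_X)=n+1$ in dimension $2n$. So the theorem also holds with $\mathrm{td}_{2m}$ in place of $c_{2m}$.

Because $\xi_1=c_2$, Theorem \ref{thm:pos} shows that the Chern numbers $c_2^{\,n-m}c_{2m}$ of $S^{[n]}$ and $K_n$ are positive. We have not proved the positivity of a general product of Chern classes, which is the question of \cite{NW}. A product of $k$ Chern classes corresponds to
\[
g(x)=\sum_{i=1}^k\log(1+u_ix^2).
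\]
Theorem \ref{thm:rec} computes these numbers too, but the $s_j$ now alternate in sign, and cancellation returns. For $k=1$ its outcome is known from the Euler characteristics. For $k\geq2$ one would need a form of \eqref{eqn:recF} and \eqref{eqn:recE} that is positive in the variables $u_i$, and we do not know one.

\end{document}
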